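\documentclass[11pt,a4paper]{amsart}
\usepackage[margin=3cm]{geometry}
\usepackage[T1]{fontenc}
\usepackage{lmodern,amsmath,amssymb,amsthm,mathtools,enumitem}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\fM}{\mathfrak{M}}
\newcommand{\orb}{\chi_{\mathrm{orb}}}
\newcommand{\chit}{\chi_{\mathrm{top}}}
\DeclareMathOperator{\Def}{Def}
\DeclareMathOperator{\CH}{CH}
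\DeclareMathOperator{\Mon}{Mon}
\DeclareMathOperator{\Lie}{Lie}
\DeclareMathOperator{\td}{td}
\DeclareMathOperator{\ch}{ch}

\title[Smoothness of Fano orbifolds by adjunction]{Smoothness of Fano orbifolds and\\ Lagrangian bases by adjunction}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
We give a short proof of Liu's smoothness criterion for Fano orbifolds covered by abelian varieties. The main step is a single use of the adjunction formula. We also shorten the deduction that the base of a hyper-K\"ahler Lagrangian fibration is a projective space when it has quotient singularities.
\end{abstract}
\maketitle

\section{Introduction}

A complex projective variety $X$ with quotient singularities is the coarse space of a canonical smooth Deligne--Mumford stack $\cX$, which agrees with $X$ over the smooth locus \cite[Section~4]{FMN}. The inertia stack $I\cX$ is smooth and proper. One of its connected components is $\cX$ itself. We call the others \emph{twisted sectors}, so that $X$ is smooth exactly when there are none. For a component $\cI\subset I\cX$, put
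\[\orb(\cI)\coloneqq\int_{\cI}c_{\dim\cI}(T_{\cI})\in\QQ.\]

\begin{theorem}\label{thm:smooth}
Let $X$ be a Fano variety that has quotient singularities and receives a surjective morphism from an abelian variety. Then $\orb(\cI)>0$ for every connected component $\cI\subset I\cX$.

Consequently, if $c_{\dim\cI}(T_{\cI})$ vanishes in $\CH^*(\cI)_\QQ$ for every twisted sector $\cI$, then $X$ is a product of projective spaces.
\end{theorem}

The second assertion is Liu's criterion \cite[Theorem~1.1]{Liu}, which grew out of the last part of the manuscript \cite{OAI}. That part is explained in Kim's note \cite{Kim}, and our attributions to \cite{OAI} follow \cite{Kim,Liu}.

These proofs take a finite cover $A\to\cX$ by an abelian variety and study the difference $D\colon R\to A$ of the two projections of $R=A\times_{\cX}A$, one irreducible component at a time. They show that the image of a component is a translate of an abelian subvariety, and let the complementary subvariety act on its normalization. They then obtain a second component from the ramification divisor, and compose the two in the groupoid $R$ to get a component with larger image.

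We use the same map $D$, but keep $R$ whole. The new observation is that $R$ is a local complete intersection whose dualizing sheaf is ample, because $X$ is Fano. Let $R\to S\to A$ be the Stein factorization of $D$, and let $F$ be the fiber over a general point of any component of $S$. By adjunction, $\omega_F$ is ample. A tangent space computation shows that $F$ is smooth with trivial tangent bundle. So $F$ is a point, and every component of $S$ dominates $A$. This replaces all four steps above. Liu's excess intersection computation then expresses $\orb(\cI)$ through local degrees of $S\to A$, which are positive.

\subsection{Application to Lagrangian fibrations}
The criterion was designed for the following result \cite[Theorem~1.2]{Liu}, which we also prove.

\begin{theorem}\label{thm:base}
Suppose that a compact hyper-K\"ahler manifold of dimension $2n$ has a Lagrangian fibration onto a variety $B$ with quotient singularities. Then $B\cong\PP^n$.
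\end{theorem}

In Section~\ref{sec:cover} we cover $B$ by an abelian variety. The construction is that of \cite[Section~3]{Liu}, itself a simplification of \cite[Proposition~9.1]{OAI}. We shorten the hyperbolic geometry, and we obtain the second fibration from the Torelli theorem, without the semiampleness theorem of \cite{SVab}. In Section~\ref{sec:base} we show that the orbifold and topological Euler numbers of $B$ agree. By positivity, this one equality excludes all twisted sectors, so no Riemann--Roch theorem for stacks is needed.

Earlier cases of Theorem~\ref{thm:base} are due to Hwang \cite{Hwang} for smooth $B$, to Ou and Huybrechts--Xu \cite{Ou,HX} for $n=2$, and to M\"uller--Xu \cite{MX} for isolated quotient singularities. According to \cite{OAI,Liu2,Xu}, the base always has quotient singularities. We do not use this.

\section{Positivity by adjunction}\label{sec:criterion}

Let $X$ be as in Theorem~\ref{thm:smooth}, of dimension $n$, and let $A\to X$ be a surjection from an abelian variety. The pullback of an ample class is a semipositive Hermitian form, whose kernel is tangent to an abelian subvariety. The cosets of this subvariety are contracted. Dividing by it, we may assume that $A\to X$ is finite.

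A surjective equidimensional morphism from a smooth variety to $X$ lifts to $\cX$ \cite[Theorem~4.6]{FMN}, and the lift is flat because $\cX$ is smooth. We thus have a finite flat morphism $f\colon A\to\cX$. The line bundle $L\coloneqq f^*\det T_{\cX}$ is ample, since $X$ is Fano.

Let $s,t\colon R\to A$ be the projections of $R\coloneqq A\times_{\cX}A$. They are finite, flat and generically \'etale, so $R$ is a reduced projective scheme of pure dimension $n$. The morphism
\[\iota\coloneqq(s,t)\colon R\longrightarrow A\times A\]
is a flat base change of the diagonal of $\cX$. Hence, analytically locally on $R$, it is a regular embedding, with normal bundle $s^*f^*T_{\cX}\cong t^*f^*T_{\cX}$. As $\omega_{A\times A}$ is trivial,
\begin{equation}\label{eq:omega}
\omega_R\cong s^*L\cong t^*L .
\end{equation}
In particular, $\omega_R$ is ample. Put $D\coloneqq t-s$, with Stein factorization
\[R\xrightarrow{\ \alpha\ }S\xrightarrow{\ \beta\ }A .\]

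\begin{proposition}\label{prop:pure}
Every irreducible component of $S$ has dimension $n$.
\end{proposition}

\begin{proof}
Let $p$ be a general point of a component of dimension $r$. Near $p$, the reduced scheme $S$ is smooth, $\beta$ is an immersion, and $\alpha$ is flat with reduced fibers. So $F\coloneqq\alpha^{-1}(p)$ is reduced of pure dimension $n-r$, and it is regularly embedded in $R$ with trivial normal bundle. By adjunction, $\omega_F\cong\omega_R|_F$ is ample. We will show that $F$ is smooth with trivial tangent bundle, which forces $n-r=0$.

Give $L$ a Hermitian metric with translation-invariant curvature form $\theta$. Let $H$ be the corresponding positive definite Hermitian form on $\Lie A$. By \eqref{eq:omega} we get two metrics on one line bundle over $R$, so
\[t^*\theta-s^*\theta=i\partial\bar\partial u\]
for a smooth real function $u$ on $R$. On a fiber of $\alpha$, the maps $s$ and $t$ differ by a translation. Thus $u$ is pluriharmonic on each fiber. The fibers are compact and connected, so $u$ is constant on each of them.

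Let $z$ be a smooth point of $F$. Near $z$, the map $\alpha$ is a submersion of manifolds. So $u$, and with it $t^*\theta-s^*\theta$, is pulled back from $S$ there. For $\xi\in T_zF$ and $\eta\in T_zR$ we have $dt(\xi)=ds(\xi)$, and therefore
\[0=H\bigl(dt(\xi),dt(\eta)\bigr)-H\bigl(ds(\xi),ds(\eta)\bigr)=H\bigl(ds(\xi),dD(\eta)\bigr).\]
The vectors $dD(\eta)$ fill the $r$-dimensional space $W\coloneqq d\beta(T_pS)\subset\Lie A$, which does not depend on $z$. Hence $ds(T_zF)\subset W^\perp$.

Now let $z$ be any point of $F$. Since $\iota$ is locally an embedding and $t-s$ is constant on $F$, the map $s$ embeds the germ $(F,z)$ in $A$. The linear coordinates that vanish on $W^\perp$ have zero differential on the smooth locus of $F$, so they are constant on this reduced germ. The germ therefore lies in the affine space $s(z)+W^\perp$. Both have dimension $n-r$, so they agree near $s(z)$. Thus $F$ is smooth, and $ds$ identifies $T_F$ with $W^\perp\otimes\cO_F$.
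\end{proof}

\begin{remark}
That $s^*L\cong t^*L$ makes the general fibers of $D$ linear is due to \cite[Lemma~11.6]{OAI}. The proofs in \cite{Kim,Liu} use Albanese maps and the countability of abelian subvarieties.

The positivity of $\omega_R$ can be lost on passing to components. For an elliptic curve $E$ and the cover $E^n\to(E/{\pm1})^n=(\PP^1)^n$, the components of $R$ are the graphs of the $2^n$ sign changes. Each has trivial canonical bundle, and only one dominates $A$ under $D$.
\end{remark}

The fiber $D^{-1}(0)$ is $A\times_{\cX}I\cX$, the disjoint union of the schemes $Y_{\cI}\coloneqq A\times_{\cX}\cI$. The refined Gysin map of the point $0\in A$ gives a zero-cycle class $0^![R]$ on this fiber. The following computation is taken from the proof of \cite[Lemma~2.1]{Liu}.

\begin{lemma}\label{lem:excess}
The part of $0^![R]$ supported on $Y_{\cI}$ has degree $\deg(f)\,\orb(\cI)$.
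\end{lemma}

\begin{proof}
The diagonal $\Delta\colon A\to A\times A$ is the pullback of $0$ under subtraction, so $0^![R]=\Delta^![R]$. Gysin maps of local complete intersection morphisms commute \cite[Section~6.6]{Fulton}, hence
\[\Delta^![R]=\Delta^!\iota^![A\times A]=\iota^!\Delta^![A\times A]=\iota^![A].\]
In a chart, $\cI\to\cX$ is the inclusion of the fixed locus of an automorphism of finite order. Its normal bundle $N$ satisfies $T_{\cX}|_{\cI}=T_{\cI}\oplus N$. As $f$ is flat, $Y_{\cI}\to A$ is locally a regular embedding with normal bundle $N|_{Y_{\cI}}$. So the excess bundle along $Y_{\cI}$ is the pullback of $T_{\cI}$. By the excess formula \cite[Sections~6.3 and~6.6]{Fulton}, the part of $\iota^![A]$ on $Y_{\cI}$ is $c_{\dim\cI}(T_{\cI})\cap[Y_{\cI}]$. Finally, $Y_{\cI}\to\cI$ is finite and flat of degree $\deg(f)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:smooth}]
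The set $Y_{\cI}$ is nonempty, open and closed in $D^{-1}(0)$, and $\alpha$ has connected fibers. So $Y_{\cI}$ is the preimage of a nonempty subset $Q$ of the finite set $\beta^{-1}(0)$. Gysin maps commute with proper pushforward. By Lemma~\ref{lem:excess}, $\deg(f)\,\orb(\cI)$ is therefore the sum of the coefficients of $0^!\alpha_*[R]$ at the points of $Q$.

By Proposition~\ref{prop:pure}, every component $S_j$ of $S$ occurs in $\alpha_*[R]$ with positive coefficient. Since $S_j\to A$ is finite, each point of $S_j$ over $0$ is a proper component of the intersection, and so has positive coefficient in $0^![S_j]$ \cite[Proposition~7.1]{Fulton}. Hence $\orb(\cI)>0$.

Under the vanishing hypothesis there are thus no twisted sectors, and $X$ is smooth. A compact manifold that is the image of a complex torus has a finite \'etale cover by a product of projective spaces and a torus \cite[Theorem~1.1]{DHP}. A Fano manifold is simply connected, so $X$ is itself a product of projective spaces.
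\end{proof}

\section{Abelian covers of the base}\label{sec:cover}

From now on, $X$ is a compact hyper-K\"ahler manifold of dimension $2n$: it is simply connected and K\"ahler, and a symplectic form $\sigma$ spans $H^{2,0}(X)$. Let $\pi\colon X\to B$ be a Lagrangian fibration onto a normal variety $B\subset\PP^N$ with quotient singularities. Write $q$ for the Beauville--Bogomolov--Fujiki form on $\Lambda\coloneqq H^2(X,\ZZ)$, and $e$ for the isotropic class $c_1(\pi^*\cO(1))$.

\begin{proposition}\label{prop:cover}
Some abelian variety maps finitely onto $B$.
\end{proposition}

We first reduce to projective $X$. Let $\eta$ be the pullback of the Fubini--Study form. Then $\sigma+\tau\eta$ is holomorphic symplectic for a complex structure, depending smoothly on $\tau\in\CC$, in which $\pi$ is still a Lagrangian fibration onto $B$ \cite{Ver,SVmoser}. Take a rational class $h$ close to a K\"ahler class, and put $\tau=-q(\sigma,h)/q(e,h)$. Then $\tau$ is small and $h$ becomes a K\"ahler class. So we assume that $X$ is projective, both here and in Section~\ref{sec:base}.

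By results of Matsushita (see \cite{HM}), $\pi$ is equidimensional, its smooth fibers are tori, and $B$ is Fano of Picard number one. In particular, $\pi$ lifts to a flat morphism $\varphi\colon X\to\cB$ to the canonical stack. For a projective Lagrangian fibration over a smooth base, the symplectic form and a polarization identify the $i$-th direct image of $\cO$ with $\Omega^i$ over the smooth fibers, and this isomorphism extends over the whole base (\cite{Mat05}; for noncompact bases see \cite[Proposition~3.6]{Ou} or \cite[Theorem~3.2]{SY}). On \'etale charts of $\cB$ these isomorphisms agree generically, so they glue to
\begin{equation}\label{eq:Mat}
R^i\varphi_*\cO_X\cong\Omega^i_{\cB}.
\end{equation}

Let $\Def(X,e)$ be the smooth germ of deformations of $X$ on which $e$ stays of type $(1,1)$. Liu quotes the next lemma from \cite[Lemma~3.7]{OR}. We include a proof in our setting for completeness.

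\begin{lemma}\label{lem:fixed}
The fibration $\pi$ deforms over $\Def(X,e)$ with the base $B$ fixed.
\end{lemma}

\begin{proof}
By \cite[Theorem~1.1]{Mat16}, $\pi^*\cO(1)$ extends to the family over $\Def(X,e)$, and all direct images of the extension are locally free. Its sections therefore lift from each infinitesimal order to the next. The extension is unique to each order, as $H^1(X,\cO_X)=0$.

Suppose that $\varphi$ has been extended to order $k$. Its composite with $\cB\to\PP^N$ then extends to order $k+1$. So the obstructions to extending $\varphi$ lie in the kernel of
\[H^1(X,\varphi^*T_{\cB})\longrightarrow H^1(X,\pi^*T_{\PP^N}).\]
Since $-K_B$ is ample, \eqref{eq:Mat} and Koll\'ar vanishing \cite[Theorem~10.19]{Kollar} give
\[H^1(\cB,T_{\cB})=H^1\bigl(B,R^{n-1}\pi_*(\omega_X\otimes\varphi^*\omega_{\cB}^{-1})\bigr)=0.\]
By the Leray sequence, $H^1(X,\varphi^*T_{\cB})$ embeds in $H^0(\cB,\Omega^1_{\cB}\otimes T_{\cB})$, which embeds in $H^0(\cB,\Omega^1_{\cB}\otimes T_{\PP^N}|_{\cB})$. So the kernel is zero, and $\pi$ extends formally. Artin approximation \cite{Artin} in the relative Douady space of maps to $B$ gives an analytic extension. The nearby maps are surjective with connected fibers, hence are Lagrangian fibrations \cite{HM}.
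\end{proof}

Let $\fM$ be the component of the moduli space of marked hyper-K\"ahler manifolds through $X$. For $Y\in\fM$, let $P_Y\subset\Lambda_\RR$ be the positive plane spanned by the real and imaginary parts of the symplectic form. We use three standard facts.
\begin{enumerate}[label=(\alph*),leftmargin=*]
\item The stabilizer $\Mon$ of $\fM$ has finite index in $O(\Lambda)$ \cite[Lemma~7.5]{Markman}.
\item Two members of $\fM$ with the same plane and a common K\"ahler class are isomorphic as marked manifolds. This is the global Torelli theorem \cite[Theorem~1.3]{Markman}, since within $\fM$ a K\"ahler class determines the orientation of the plane \cite[Section~4]{Markman}.
\item There is a $\Mon$-invariant subset of $\Lambda$, the set of MBM classes, with the following properties \cite[Theorems~2.10 and~4.9]{AV}. Call a positive $3$-plane \emph{free} if no MBM class is orthogonal to it. Freeness is an open condition. The K\"ahler cone of $Y\in\fM$ is a connected component of the set of positive $\kappa\in P_Y^\perp$ with $P_Y\oplus\RR\kappa$ free.
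\end{enumerate}

Rational planes are dense among the positive planes in $e^\perp$. By Lemma~\ref{lem:fixed} and local Torelli, we may assume that $P_X$ is rational. Then $X$ has a rational K\"ahler class $h$, and
\[U\coloneqq P_X\oplus\RR e\oplus\RR h\]
is a rational subspace of signature $(3,1)$. Its negative lines form a hyperbolic $3$-space $\HH$, whose boundary consists of the isotropic lines. Let $\Gamma\subset\Mon$ consist of the elements that fix $U^\perp$ pointwise and act on $U$ through $SO^0(3,1)$. By (a), it is an arithmetic lattice in $SO^0(3,1)$.

Define
\[\Sigma\coloneqq\{[v]\in\HH\mid v^\perp\cap U\text{ is not free}\}.\]
This set is closed and $\Gamma$-invariant. No MBM class is orthogonal to $U$, because $h$ is K\"ahler. So each point of $\Sigma$ is spanned by the projection of an MBM class to $U$, and is therefore rational.

Let $C\subset U$ be the half of the light cone containing $e$. For $w\in C\setminus\RR e$, put $P(w)\coloneqq\langle e,w\rangle^\perp\cap U$. The geodesic from $[e]$ to $[w]$ consists of the points $[ae+bw]$ with $a,b>0$, and
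\begin{equation}\label{eq:perp}
(ae+bw)^\perp\cap U=P(w)\oplus\RR(ae-bw).
\end{equation}
Rescale $h$ so that $w_0\coloneqq e-h$ lies in $C$. Then $w_0$ is rational and $P(w_0)=P_X$. By Lemma~\ref{lem:fixed}, $w_0$ has an open neighborhood $V\subset C\setminus\RR e$ with the following property. For each $w\in V$ there is $X_w\in\fM$ with plane $P(w)$, K\"ahler class $e-w$, and a Lagrangian fibration onto $B$ of class $e$. Since $e$ is nef on $X_w$, the class $ae-w$ is K\"ahler for $a\ge1$. Thus
\begin{equation}\label{eq:cusp}
[ae+w]\notin\Sigma\qquad\text{for }w\in V,\ a\ge1.
\end{equation}
Write $[V]$ for the image of $V$ in $\partial\HH$.

\subsection{A geodesic between cusps}

\begin{lemma}\label{lem:geodesic}
There is $g\in\Gamma$ such that $[ge]$ and $[g^{-1}e]$ lie in $[V]$, and the geodesic from $[e]$ to $[ge]$ misses $\Sigma$.
\end{lemma}

\begin{proof}
By Borel's density theorem, $\Gamma$ is Zariski dense, so some $\gamma\in\Gamma$ has $\det(\gamma^{12}-1)\ne0$ on $U$. Elliptic and parabolic elements have the eigenvalue $1$. Hence $\gamma$ is loxodromic, with eigenvalues $\rho^{\pm1}$ and $\zeta^{\pm1}$, where $\rho>1$, $|\zeta|=1$ and $\zeta^{12}\neq1$.

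The characteristic polynomial of $\gamma|_U$ is irreducible over $\QQ$. Indeed, its monic factors are integral with constant term $\pm1$, so $\rho$ and $\rho^{-1}$ are roots of the same irreducible factor. Any further factor would make $\zeta$ a root of unity of degree at most two, giving $\zeta^{12}=1$.

Let $v_\pm\in C$ be eigenvectors for $\rho^{\pm1}$. Since $w_0$ is rational, a parabolic element of $\Gamma$ fixes $[w_0]$. Conjugating $\gamma$ by a high power of it and rescaling $v_\pm$, we may assume that $v_\pm\in V$. By irreducibility, $\langle v_-,v_+\rangle$ contains no nonzero rational vector. The plane $\langle e,v_\pm\rangle$ contains no rational line except $\RR e$; otherwise it would be rational, and so would its second isotropic line $\RR v_\pm$. Hence $\Sigma$ misses the geodesics
\begin{equation}\label{eq:limits}
\text{from $[v_-]$ to $[v_+]$,}\qquad\text{and from $[\gamma^ke]$ to $[v_\pm]$ for $k\in\ZZ$.}
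\end{equation}

As $m\to\infty$ we have $[\gamma^{\pm m}e]\to[v_\pm]$. We claim that $g=\gamma^m$ works for large $m$. If not, then for infinitely many $m$ there is a point $z_m\in\Sigma$ on the geodesic from $[e]$ to $[\gamma^me]$. Use the upper half-space model with $[v_-]=0$, $[v_+]=\infty$ and $[e]=1$, in which $\gamma$ multiplies the Euclidean norm by $\rho$. This norm is monotone along geodesics, so there is $k=k(m)$ with $0\le k<m$ and $1\le|\gamma^{-k}z_m|\le\rho$.

Pass to a subsequence on which $\gamma^{-k}z_m$ tends to a point $z$ of the closed half-space, and each of $k$ and $m-k$ is constant or tends to infinity. The geodesics from $[\gamma^{-k}e]$ to $[\gamma^{m-k}e]$ converge to one of those in \eqref{eq:limits}. Since $\Sigma$ is closed, $z$ must be an endpoint of this limit, and $z\ne0,\infty$. So either $k$ is constant and $z_m\to[e]$, or $m-k$ is constant and $\gamma^{-m}z_m\to[e]$. In both cases we obtain points $[a_me+w_m]\in\Sigma$ with $w_m\in\RR_{>0}\gamma^{\pm m}e$, $w_m\to v_\pm$ and $a_m\to\infty$. This contradicts \eqref{eq:cusp}.
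\end{proof}

\subsection{The second fibration}

\begin{proof}[Proof of Proposition~\ref{prop:cover}]
Take $g$ as in Lemma~\ref{lem:geodesic}, and let $w,w'\in V$ be positive multiples of $ge$ and $g^{-1}e$. The geodesic from $[e]$ to $[ge]$ misses $\Sigma$, and so does its translate by $g^{-1}$. By \eqref{eq:perp} and (c), the class $e-ge$ is K\"ahler on $X_w$, and $e-g^{-1}e$ is K\"ahler on $X_{w'}$.

Compose the marking of $X_{w'}$ with $g$, and then conjugate the complex structure. The result $Y$ is still in $\fM$, since a twistor line joins a complex structure to its conjugate. It has plane $gP(w')=P(w)$ and K\"ahler class $-g(e-g^{-1}e)=e-ge$. By (b), $Y\cong X_w$ as marked manifolds.

A smooth fiber of $X_{w'}\to B$ thus gives an $n$-dimensional complex torus $A\subset X_w$ on which $ge$ restricts to zero. The integral class $e|_A=(e-ge)|_A$ is K\"ahler. Hence $A$ is an abelian variety, and $X_w\to B$ restricts to a finite morphism on $A$. It is surjective because $\dim B=n$.
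\end{proof}

\section{Euler numbers of the base}\label{sec:base}

We keep the notation of Section~\ref{sec:cover}. Proposition~\ref{prop:cover} gives a finite flat cover $f\colon A\to\cB$ by an abelian variety. The next lemma takes the place of the computation on each twisted sector in \cite[Lemma~4.2]{Liu}, which also starts from \eqref{eq:Mat}.

\begin{lemma}\label{lem:euler}
We have $\orb(\cB)=\chi(X,\cO_X)=\chit(B)$.
\end{lemma}

\begin{proof}
The de Rham complex of $\cB$, pushed down to $B$, resolves $\CC_B$. With \eqref{eq:Mat}, this gives $\chi(X,\cO_X)=\sum_i(-1)^i\chi(\cB,\Omega^i_{\cB})=\chit(B)$.

Put $E\coloneqq f^*T_{\cB}$ and $Z\coloneqq X\times_{\cB}A$, with projections $\mu\colon Z\to X$ and $\nu\colon Z\to A$. The projective scheme $Z$ is a local complete intersection, and the virtual tangent bundle of $\nu$ is $\mu^*T_X-\nu^*E$. Flat base change in \eqref{eq:Mat} gives $R^i\nu_*\cO_Z\cong\wedge^iE^\vee$. By Grothendieck--Riemann--Roch for $\nu$ and the Borel--Serre identity \cite[Section~18.3 and Example~3.2.5]{Fulton},
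\[\nu_*\bigl(\mu^*\td(T_X)\cap[Z]\bigr)=\td(E)\sum_i(-1)^i\ch(\wedge^iE^\vee)=c_n(E).\]
Since $\mu$ is finite and flat of degree $\deg(f)$, taking degrees gives $\deg(f)\,\chi(X,\cO_X)=\deg(f)\,\orb(\cB)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:base}]
By the Gauss--Bonnet formula \cite[Proposition~1.6]{Behrend}, $\orb(\cI)$ is the Euler characteristic of the coarse space of $\cI$, with each point weighted by the inverse order of its stabilizer. The points of $I\cB$ over a point with stabilizer $G$ are the conjugacy classes of $G$, and their stabilizers are the centralizers. By the class equation, their weights add up to $1$. Therefore
\[\chit(B)=\orb(\cB)+\sum_{\cI\text{ twisted}}\orb(\cI).\]
The sum vanishes by Lemma~\ref{lem:euler}, while each of its terms is positive by Proposition~\ref{prop:cover} and Theorem~\ref{thm:smooth}. So there are no twisted sectors, and Theorem~\ref{thm:smooth} shows that $B$ is a product of projective spaces. Its Picard number is one, hence $B\cong\PP^n$.
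\end{proof}

\end{document}
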